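\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dGHbij}{d_{\mathrm{GH}}^{\,\mathrm{bij}}}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The approximability of the bijective Gromov--Hausdorff\\
distance in every fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

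\begin{document}
\maketitle

\begin{abstract}
We classify the approximability of the bijective Gromov--Hausdorff distance, half the least
additive distortion of a bijection, between $n$-point sets in Euclidean space of every fixed
dimension. In the plane we give a polynomial-time constant-factor approximation, which answers a
question of \citet{Majhi2026}, and show that every factor below $2$ is NP-hard. From dimension three
on, approximation within $n^c$ is NP-hard for an absolute $c>0$, and a polynomial factor is
attainable. On the line the problem is strongly NP-hard and has an approximation scheme. The
threshold between the plane and space comes from the local symmetries of thin sets. In the plane
these are reflections, and a wrongly chosen reflection can be repaired by swapping points in pairs.
In space they include rotations, and a rotating spiral carries points between components of the set.
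This lets a bijection solve systems of linear equations in small integers.
\end{abstract}

\smallskip
\noindent\textbf{ACM CCS:} Theory of computation $\rightarrow$ Computational geometry;
Approximation algorithms analysis; Problems, reductions and completeness.

\section{Introduction}\label{sec:intro}

Can two point clouds in $\R^d$ be matched efficiently, point for point, so that their distances agree
almost as well as possible? We show that, unless $\mathrm P=\mathrm{NP}$, this can be done to within a
constant factor exactly when $d\le2$, and to within $1+\varepsilon$ exactly when $d=1$
(Theorem~\ref{thm:main}).

Let $X,Y\subset\R^d$ have $n\ge 2$ points each. The \emph{additive distortion} of a map $f$ on $X$,
and its optimum over bijections, are
\begin{equation}\label{eq:def}
\Dist(f):=\max_{x,z\in X}\bigl|\,|f(x)-f(z)|-|x-z|\,\bigr|,
\qquad
\mu(X,Y):=\min_{\sigma:X\to Y\text{ bijective}}\Dist(\sigma).
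\end{equation}
The \emph{bijective Gromov--Hausdorff distance} is $\dGHbij:=\mu/2$. Allowing many-to-many
correspondences gives the usual distance $\dGH\le\dGHbij$. The ratio of the two is unbounded even on
the line \citep{Majhi2026}, because a bijection has to preserve the number of points in each
cluster. An algorithm for $\dGH$ therefore does not approximate $\dGHbij$.

\citet{HallPapadimitriou2005} introduced additive distortion and approximated it within $2$ on the
line. Their result suggests two questions. \textbf{(Q1)} Is a constant factor attainable in the
plane? This is the first open problem of \citet{Majhi2026}. \textbf{(Q2)} In which dimensions, if
any, does constant-factor approximation become impossible?

\paragraph{Prior work.}
Constant-factor approximations of $\dGH$ are due to \citet{MVW2024} on the line and to
\citet{Majhi2026} in the plane. The planar algorithm fixes one coordinate using a diameter pair and
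then selects local reflections by 2-SAT. We take both ideas from it. A related scheme was used by
\citet{Badoiu2003} to embed a metric in the plane. For bijections, Majhi identifies the missing step:
the selected reflections have to admit a perfect matching.

The only lower bound for $\mu$ in fixed dimension that we know of is a factor $3$ in $\R^3$, stated
without proof by Hall and Papadimitriou (see the account in \citealp{Majhi2026}). Hardness for
general metrics and for trees is proved by \citet{Schmiedl2017} and \citet{BGP2026}. The
multiplicative distortion of bijections is a different objective, studied by \citet{KRS2009},
\citet{PapadimitriouSafra2005}, \citet{HallPapadimitriou2005} and \citet{ESZ2010}.

\paragraph{Our contribution.}
We answer both questions. Three ideas account for the threshold.
\begin{enumerate}
\item \emph{Offsets.} A planar set has a midline, the mean of its upper and lower Lipschitz
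envelopes. A near-isometry almost preserves each point's offset from the midline, up to a sign that
is locally constant (Lemmas~\ref{lem:offset} and~\ref{lem:truth}).
\item \emph{Mirrors.} Suppose that a wrong sign passes a local matching test. Then that part of $X$
has an approximate mirror symmetry, which can be realized by disjoint transpositions. Composing them
with an optimal bijection gives the missing perfect matching (Lemma~\ref{lem:mirror}).
\item \emph{Screws.} A long set in $\R^3$ can be twisted about its axis at little cost. Turning a
sparse spiral by $x$ steps moves $x$ points from one cylinder to the next. Several spirals can be
made to turn together, so conservation of points imposes a system of linear equations
(Proposition~\ref{prop:screw}).
\end{enumerate}

\paragraph{Main result.}
Table~\ref{tab:main} summarizes Theorem~\ref{thm:main}. The algorithms are deterministic and return
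a bijection. The lower bounds apply even to estimating the value. The factor $n^c$ uses the recent
polynomial-factor hardness of syndrome decoding \citep{OpenAI2026,Song2026}. The classical theorem of
\citet{ABSS1997} is enough for our reduction to exclude every constant factor in $\R^3$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Dimension & Earlier ratio & Ratio proved here & Proved NP-hard here\\
\midrule
$d=1$ & $2$ & $1+\varepsilon$ & exact computation\\
$d=2$ & open & $509$ & ratio $2-\varepsilon$\\
fixed $d\ge3$ & open & $O_d(n^{2d+1})$ & ratio $n^c$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time approximation of $\dGHbij$ in $\R^d$.}\label{tab:main}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:hard} proves the three lower bounds. Section~\ref{sec:frame} introduces frames and
offsets, and Section~\ref{sec:signs} proves that the chosen signs admit a matching.
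Section~\ref{sec:main} contains the algorithms and the main theorem. Section~\ref{sec:open} records
the remaining gaps.

\section{Obstructions to approximation}\label{sec:hard}

We repeatedly use the following consequence of the triangle inequality:
\begin{equation}\label{eq:perturb}
\Dist(f)\le\Dist(g)+2\max_x|f(x)-g(x)|.
\end{equation}
Similarly, moving every point of $X$ and $Y$ by at most $\delta$ changes $\mu$ by at most $4\delta$.
Our reductions may therefore use repeated points and irrational coordinates. Each has a gap that
survives rounding to distinct points of a polynomially fine grid. After scaling, the hard instances
have polynomially bounded integer coordinates. We use the NP-completeness of Set Cover and of
Monotone SAT \citep{GareyJohnson1979}.

\begin{theorem}[Hardness on the line]\label{thm:hard1}
Computing $\mu(X,Y)$ for $X,Y\subset\R$ is strongly NP-hard.
\end{theorem}

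\begin{proof}
Given $S_1,\dots,S_m\subseteq\{1,\dots,r\}$ and $1\le k\le m$, we ask whether $k$ of the sets cover
$\{1,\dots,r\}$. Put $W:=10r$ and $T:=(m+1)W$. For each $j$, the multiset $X$ contains a \emph{post}
of $kr+1$ copies of $jW$, and a \emph{group} of $r$ points
\[
jW+2r+2e+\mathbf 1[e\in S_j],\qquad e=1,\dots,r.
\]
The multiset $Y$ has $kr$ \emph{tops} $T+a$. For each $e$, the value $a=2r+2e+1$ occurs once and
$a=2r+2e$ occurs $k-1$ times. The other $|X|-kr$ points of $Y$ are at $0$.

Both $X$ and the set of tops have diameter at most $T$. Hence a bijection has distortion at most $T$
if and only if
\begin{equation}\label{eq:line}
\text{a point sent to $T+a$ is at distance at least $a$ from every point sent to $0$.}
\end{equation}
Given a cover by $k$ sets, send the $e$-th points of their groups to the $k$ tops belonging to $e$.
Give the larger top to a group whose set contains $e$. Each of these points is at distance at least
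its value $a$ from its own post, and at least $6r-1\ge a$ from the next post. So \eqref{eq:line} holds.

Conversely, assume \eqref{eq:line}. Some point of every post goes to $0$, so no point of a post goes
to a top. A group has diameter less than $2r$, so it goes entirely to tops or entirely to $0$. Thus
exactly $k$ groups go to tops. Fix $e$. There are $k(r-e)+1$ tops with $a\ge2r+2e+1$, and their
preimages are at least that far from their posts. The $k$ groups contain only $k(r-e)$ such points
unless one of their sets contains $e$. So the $k$ sets form a cover.

All coordinates are integers, so $\mu\le T$ if there is a cover and $\mu\ge T+1$ otherwise.
\end{proof}

In the plane, points can be passed along parallel rails and across the gaps between them. Crossing
upward and downward in the same column doubles the distortion.

\begin{theorem}[Hardness in the plane]\label{thm:hard2}
For every $\varepsilon\in(0,1)$, approximating $\mu$ in $\R^2$ within $2-\varepsilon$ is NP-hard.
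\end{theorem}

\begin{proof}
Take a formula in variables $1,\dots,m$ with clauses $C_1,\dots,C_p$ having only positive literals
and clauses $C_{-1},\dots,C_{-q}$ having only negative literals, where $p,q\ge1$. Let $1/\eta\ge 2$ be
a large fixed integer and put $W:=4(p+q+1)$. Define a set $Z$ with three kinds of points.
\begin{itemize}
\item At each odd height from $-2q-1$ to $2p+1$ there is a \emph{rail}, consisting of the points with
abscissa in $\eta\Z\cap[0,mW]$.
\item There is a \emph{stone} $(jW,2i)$ whenever variable $j$ occurs in $C_i$.
\item There is an \emph{anchor} $o=(0,-\Lambda)$.
\end{itemize}
Set
\[
X:=Z\cup\{(-\eta,1),(-\eta,-1)\},\qquad Y:=Z\cup\{(-\eta,2p+1),(-\eta,-2q-1)\}.
\]
Choose $\Lambda$ polynomially large so that two conditions hold. The distance from $o$ to the other
points exceeds their diameter by more than $2$. Also $0\le|z-o|-\Lambda-h(z)\le\eta$ for every other
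point $z$, where $h$ denotes height.

Suppose the formula is satisfied. Walk from $(-\eta,1)$ to $(-\eta,2p+1)$ along the rails, passing
from height $2i-1$ to $2i+1$ through the stone of a true variable of $C_i$. Walk likewise from
$(-\eta,-1)$ to $(-\eta,-2q-1)$ through stones of false variables. Send each point of these two
disjoint paths, except the last, to its successor, and fix all other points. This is a bijection
$X\to Y$. Its displacements are $0$, $(\pm\eta,0)$ and $(0,\pm1)$. So the distance between two points
changes by at most $1+\eta$, unless one rises and the other sinks. In that case they lie in different
columns. Their vertical separation changes by at most $2$ and is at most $W/2$ before and after, so
their distance changes by at most $2W/(2W)=1$. Hence $\mu\le1+\eta$.

Now let $f$ be a bijection with $\Dist(f)<2-\eta$. It fixes $o$, so it changes heights by less than
$2$, hence by at most $1$. For $i>0$, the set $Y$ has one more point above height $2i$ than $X$ has.
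Therefore some stone of $C_i$ rises. Symmetrically, for $i<0$ some stone of $C_i$ sinks. Call a
variable true if its column has a rising stone at positive height. Such a column has no sinking stone
at negative height, since the distance between the two stones would grow by at least $2$. This
assignment satisfies the formula. The gap $(2-\eta)/(1+\eta)$ tends to $2$ with $\eta\to0$.
\end{proof}

The reduction in $\R^3$ starts from the following result.

\begin{theorem}[{\citealp[Chapter~7]{OpenAI2026}; strengthened by \citealp{Song2026}}]\label{thm:decode}
Given a binary matrix $H$ with $N$ columns, a binary vector $s$ and an integer $1\le k\le N$, it is
NP-hard to distinguish these cases, for $\gamma=N^{1/200}$: the system $He\equiv s\pmod2$ has a
solution of Hamming weight at most $k$; or it has no solution of weight at most $\gamma k$.
\end{theorem}

For every constant $\gamma$ the same statement is due to \citet{ABSS1997}. We may assume that $H$ has
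at most $N$ rows. The next lemma converts Hamming weight to the maximum norm. It follows the
norm-embedding approach of \citet{RegevRosen2006}.

\begin{lemma}[Small solutions]\label{lem:small}
From $(H,s,k)$ one can compute, in time polynomial in $N$, a matrix $A\in\{0,\pm1\}^{p\times m}$ and a
vector $b\in\{0,1\}^p$ with the following properties.
\begin{enumerate}
\item[(i)] If $He\equiv s$ has a solution of weight at most $k$, then $Ax=b$ has a solution in
$\{0,\pm1\}^m$.
\item[(ii)] If $Ax=b$ has an integer solution with $\|x\|_\infty\le J$, then $He\equiv s$ has a
solution of weight at most $9J^2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Construct a four-wise independent family $\Omega$ of $O(N^2)$ vectors in $\{\pm1\}^N$
\citep{ABI1986}. For uniform $\omega\in\Omega$ we have $\E\langle\omega,v\rangle^2=|v|^2$ and
$\E\langle\omega,v\rangle^4\le3|v|^4$. H\"older's inequality gives
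$|v|/\sqrt3\le\E|\langle\omega,v\rangle|\le|v|$. The middle term is the support function of the
convex set $\{\E\,\lambda_\omega\omega:|\lambda_\omega|\le1\}$. This set therefore lies between the
Euclidean balls of radii $1/\sqrt3$ and $1$ about the origin.

Consider the following equations and bounds in integer unknowns $e,z,\lambda,g$:
\begin{gather*}
He-2z=s,\qquad N|\Omega|\,e-\sum_{\omega\in\Omega}\lambda_\omega\omega-g=0,\\
\|e\|_\infty\le1,\qquad\|z\|_\infty\le N,\qquad
\|\lambda\|_\infty\le\lfloor2N\sqrt k\rfloor,\qquad\|g\|_\infty\le|\Omega|.
\end{gather*}
A binary solution $e$ of weight at most $k$ has $|e|\le\sqrt k$. So
$N|\Omega|e=\sum\lambda_\omega\omega$ for some reals $|\lambda_\omega|\le\sqrt3N\sqrt k$. Rounding
them toward zero and putting the error in $g$ solves the system within the bounds.

Conversely, suppose the equations hold with all bounds multiplied by $J$. Then
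$|e|\le2J\sqrt k+J/\sqrt N\le3J\sqrt k$, so $e$ has at most $9J^2k$ nonzero entries. Reduce $e$
modulo $2$.

Finally, write each unknown with bound $w$ as a sum of $w$ unknowns with bound $1$. Replace a term
$cx$ by $\pm$ the sum of $|c|$ new unknowns, each set equal to $x$ by a new equation. All bounds and
coefficients are polynomial in $N$, so this gives $A$ and $b$.
\end{proof}

\begin{proposition}[The screw reduction]\label{prop:screw}
Given $A\in\{0,\pm1\}^{p\times m}$, $b\in\{0,1\}^p$ and an integer $K\ge1$, one can construct
$X,Y\subset\R^3$ of equal size $O(p^4m^3K^6)$, in time polynomial in $p,m,K$, such that:
\begin{enumerate}
\item[(i)] if $Ax=b$ has a solution in $\{0,\pm1\}^m$, then $\mu(X,Y)\le11$;
\item[(ii)] if $\mu(X,Y)\le K$, then $Ax=b$ has an integer solution with $\|x\|_\infty\le6K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write points as $z=(t,w)\in\R\times\mathbb C$, with \emph{radius} $r(z):=|w|$. Put
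\[
E:=6K,\quad G:=5E,\quad R:=20pG^2,\quad L:=4R^2,\quad\alpha:=\frac1{2G},\quad\eta:=\frac1{2m+1},
\]
and $R_i:=R+iG\le2R$ for $0\le i\le p$. Both $X$ and $Y$ contain the following points.
\begin{itemize}
\item The \emph{cylinders} $C_0,\dots,C_p$. The points of $C_i$ have radius $R_i$, coordinate
$t\in\eta\Z\cap[L,mL]$, and argument a multiple of $2\pi\eta/(14R)$. Neighboring points of this grid
are at distance at most $\eta$.
\item A \emph{spiral} between $C_{i-1}$ and $C_i$ for each $A_{ij}\ne0$, with points
\[
z_{ijk}:=\bigl(jL,\ (R_{i-1}+k)\,e^{\ii A_{ij}k\alpha}\bigr),\qquad 1\le k\le G-1.
\]
\item An \emph{anchor} $o:=(-\Lambda,0)$, where $\Lambda:=2(mL+4R)$.
\end{itemize}
For each $i$ with $b_i=1$, add an extra copy of a point of $C_{i-1}$ to $X$, and an extra copy of a
point of $C_i$ to $Y$. The size is $O(pm^3R^3)$, as claimed.

\emph{Step 1: twisting is cheap.} For (i), let $x\in\{0,\pm1\}^m$ solve $Ax=b$. Let $\theta$ be the
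piecewise linear function with $\theta(jL)=x_j\alpha$ that is constant on each side of $[L,mL]$. It is
$(1/L)$-Lipschitz. Put $\Phi(t,w):=(t,e^{\ii\theta(t)}w)$. Take two points of radius at most $2R$, at
distance $\ell$, whose images are at distance $\ell'$. Then
\[
|\ell'^2-\ell^2|\le2(2R)^2|\theta(t_1)-\theta(t_2)|\le2|t_1-t_2|\le\ell+\ell'.
\]
So $\Phi$ has distortion at most $1$ on $X$. By \eqref{eq:perturb} it suffices to find a bijection
$X\to Y$ within distance $5$ of $\Phi$.

\emph{Step 2: rounding the twist.} Fix $o$. On the spiral $(i,j)$ put $c:=A_{ij}x_j$, and send
$z_{ijk}$ to $z_{i,j,k+c}$ whenever that point exists. It is at distance $|c|\le1$ from
$\Phi(z_{ijk})$. If $c=1$, this leaves one point of $X$ unmatched next to $C_i$, and one point of $Y$
unmatched next to $C_{i-1}$. If $c=-1$, the two cylinders exchange roles. Attach each unmatched point
to the cylinder next to it, and each extra copy to its own cylinder. At $C_i$, the number of attached
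points of $X$ minus the number of attached points of $Y$ is
\[
(Ax)_i-(Ax)_{i+1}+b_{i+1}-b_i=0,
\]
where terms with index $0$ or $p+1$ are zero. Each of the two numbers is at most $2m+1$.

Rounding the angle $\theta(t)$ on each circle turns $\Phi$ into a permutation of the grid $C_i$, with
error at most $\eta$. For an attached $z\in X$, round $\Phi(z)$ to the nearest grid point. Round the
attached points of $Y$ to the grid as well. These moves have length at most $2$. We obtain two
multisets of equal size, each consisting of $C_i$ and at most $2m+1$ further grid points. List $C_i$
along a path with steps at most $\eta$, and match the two multisets in this order. Matched points are
at most $2m+1$ steps apart, hence within distance $1$. The total error is at most $2+1+2$, proving (i).

\emph{Step 3: radii are nearly preserved.} For (ii), let $f$ be a bijection with $\Dist(f)\le K$.
The anchor is at distance at least $\Lambda$ from the other points, whose diameter is at most
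$\Lambda/2<\Lambda-K$. So $f(o)=o$. For $z\ne o$ we have
$0\le|z-o|-\Lambda-t(z)\le2R^2/\Lambda\le1$. Hence $f$ changes $t$ by at most $K+1$.

Given $z\ne o$, choose $z^*\in C_p$ with the same $t$, nearly opposite to $z$, so that
$|z-z^*|\ge r(z)+R_p-1$. Since $|f(z)-f(z^*)|\le2K+2+r(f(z))+R_p$, we get $r(f(z))\ge r(z)-3K-3$. The
same argument applies to $f^{-1}$. Thus $f$ changes radii by at most $E$.

\emph{Step 4: the spirals of a variable turn together.} Call $z_{ijk}$ \emph{inner} if $E<k<4E$. The
image of an inner point has radius strictly between $R_{i-1}$ and $R_i$, and $K+1<L$. So this image is
$z_{ijk'}$, on the same spiral, with $|k'-k|\le E$.

Fix $j$ and put $\nu(z_{ijk}):=A_{ij}k$. Suppose that two spiral points in the plane $t=jL$ have
$\nu$-values differing by $u$, so $0\le u<2G$. Projecting them radially to radius $R$ shows that their
distance is within $2pG$ of $2R\sin(u\alpha/2)$. Increasing $u$ by $1$ increases this expression by at
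least $R\alpha/2=5pG>4pG+K$. Therefore $f$ preserves $u$ for every pair of inner points in this plane.

A distance-preserving map between subsets of $\Z$ is a translation or a reflection. So
$\nu(f(z))=\pm\nu(z)+x_j$ on all these points, with one sign and one integer $x_j$. With the minus
sign, $k'-k$ would vary by $2(3E-2)>2E$ along a spiral, which is impossible. Hence
\[
k'=k+A_{ij}x_j\quad\text{for every inner point }z_{ijk},\qquad |x_j|\le E.
\]
If column $j$ of $A$ is zero, put $x_j:=0$.

\emph{Step 5: counting.} Fix $i$ and consider the radius $R_{i-1}+2E+\tfrac12$. By Step~3, only inner
points of the spirals $(i,j)$ can cross it. By Step~4, the net number crossing outward is
$\sum_jA_{ij}x_j$. Since $f$ is a bijection, this equals the number of points of $X$ below that radius
minus the number of points of $Y$ below it. That difference is $b_i$. So $Ax=b$.
\end{proof}

\begin{theorem}[Hardness in space]\label{thm:hard3}
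There is an absolute $c>0$ such that approximating $\mu$ within $n^c$ is NP-hard in $\R^d$ for every
$d\ge3$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:small} to an instance of Theorem~\ref{thm:decode}, and then
Proposition~\ref{prop:screw} with $K:=\lfloor\sqrt\gamma/18\rfloor$. Instances of bounded size can be
solved directly, so we may assume that $K$ is large. In the first case of Theorem~\ref{thm:decode},
$\mu\le11$. In the second case $\mu>K$, since otherwise there would be a solution of weight at most
$9(6K)^2k\le\gamma k$. Now $K=\Omega(N^{1/400})$ and $n\le N^{O(1)}$, which gives the claim in $\R^3$.
For larger $d$, embed $\R^3$ in $\R^d$.
\end{proof}

\section{Frames and offsets}\label{sec:frame}

We turn to algorithms. Inputs have rational coordinates and may contain repeated points. In fixed
dimension, the case $\mu=0$ is solved by trying all images of a maximal affinely independent subset.
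Otherwise $\mu$ is one of the $O(n^4)$ positive numbers $\bigl||x-z|-|y-y'|\bigr|$. Each algorithm tries
them all and keeps the best bijection it finds. We analyze the correct guess and rescale so that
$\mu=1$. Every comparison involves algebraic numbers of bounded degree, so our polynomial time bounds
hold in the bit model.

\paragraph{Frames.}
For distinct $a,b\in\R^d$, let $t_{ab}$ be the coordinate along the line $ab$, measured from the
midpoint toward $b$. The following is a version of the frame lemma of \citet{Majhi2026}.

\begin{lemma}[Frame]\label{lem:frame}
Let $(a,b)$ be a diameter pair of $P\subset\R^d$, with $D:=|a-b|\ge7\delta>0$. If $f:P\to\R^d$ has
distortion at most $\delta$, then $|t_{f(a)f(b)}(f(x))-t_{ab}(x)|\le3\delta$ for all $x\in P$.
\end{lemma}

\begin{proof}
Scale so that $\delta=1$. We have $t_{ab}(x)=Q/(2D)$, where $Q:=|x-a|^2-|x-b|^2$ and $|Q|\le D^2$.
Define $Q'$ and $D'$ from the images. Under $f$, a squared distance changes by an amount in
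$[-2D,2D+1]$, so $|Q'-Q|\le4D+1$. Therefore
\[
\Bigl|\frac{Q'}{2D'}-\frac Q{2D}\Bigr|\le\frac{|Q'-Q|}{2D'}+\frac{|Q|\,|D-D'|}{2DD'}
\le\frac{5D+1}{2(D-1)}\le3.\qedhere
\]
\end{proof}

Until the end of Section~\ref{sec:signs}, let $d=2$ and $\diam X\ge7$. Let $\sigma$ be an optimal
bijection and write $x':=\sigma(x)$. Fix a diameter pair $(a,b)$ of $X$. Give the plane of $X$
orthonormal coordinates $(t,h)$ with $t=t_{ab}$. Give the plane of $Y$ orthonormal coordinates, also
called $(t,h)$, with $t=t_{a'b'}$. Then
\begin{equation}\label{eq:pin}
|t(x')-t(x)|\le3\qquad\text{for all }x\in X.
\end{equation}

\paragraph{Offsets.}
The height $h$ may change greatly under $\sigma$, since a thin set can bend. We measure it from a
curve that bends with the set.

\begin{definition}[Midline and offset]\label{def:offset}
For $P\in\{X,Y\}$ define the envelopes
\[
U_P(u):=\max_{z\in P}\bigl(h(z)-|t(z)-u|\bigr),\qquad
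L_P(u):=\min_{z\in P}\bigl(h(z)+|t(z)-u|\bigr).
\]
The \emph{midline} is $M_P:=(U_P+L_P)/2$. The \emph{offset} of any point $z$ in the plane of $P$ is
$\phi(z):=h(z)-M_P(t(z))$.
\end{definition}

The midline is $1$-Lipschitz. For two points of the same plane, the difference vector is
$(\Delta t,\Delta M_P)+(0,\Delta\phi)$. Consequently
\begin{equation}\label{eq:straight}
\bigl|\,|x-z|-|\phi(x)-\phi(z)|\,\bigr|\le\sqrt2\,|t(x)-t(z)|.
\end{equation}

\begin{lemma}[Offset rigidity]\label{lem:offset}
For every $x\in X$ we have $\bigl||\phi(x')|-|\phi(x)|\bigr|\le27$.
\end{lemma}

\begin{proof}
We express $|\phi|$ through quantities that $\sigma$ nearly preserves. For a pair $y,z$ put
\[
e(y,z):=\max\bigl(0,\ |h(y)-h(z)|-|t(y)-t(z)|\bigr).
\]
In terms of $\ell:=|y-z|$ and $\tau:=|t(y)-t(z)|$, this is $\sqrt{\ell^2-\tau^2}-\tau$ when
$\ell\ge\sqrt2\tau$, and $0$ otherwise. This function is continuous on the quadrant $\ell,\tau\ge0$.
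Its partial derivatives in $\ell$ and $\tau$ have absolute value at most $\sqrt2$ and $2$. Under
$\sigma$, the number $\ell$ changes by at most $1$ and $\tau$ by at most $6$. So $e$ changes by less
than $14$.

Put $u:=U_X(t(x))-h(x)\ge0$ and $v:=h(x)-L_X(t(x))\ge0$. Then $\phi(x)=(v-u)/2$, and
\[
\max(u,v)=\max_{z\in X}e(x,z),\qquad
u+v=\max_{y,z\in X}\bigl(e(y,z)-2\rho(x;y,z)\bigr),
\]
where $\rho(x;y,z)$ is the distance from $t(x)$ to the interval with ends $t(y),t(z)$. The second
identity uses $|t(y)-t(x)|+|t(z)-t(x)|=|t(y)-t(z)|+2\rho(x;y,z)$. Truncating $e$ at zero affects
neither maximum, since $u,v\ge0$.

The same formulas hold at $x'$ in $Y$, and $\rho$ changes by at most $6$. So $\max(u,v)$ changes by at
most $14$ and $u+v$ by at most $26$. The lemma follows from $|\phi(x)|=\max(u,v)-(u+v)/2$.
\end{proof}

\section{Signs and mirrors}\label{sec:signs}

Only the side of the midline remains undetermined. It matters only for points with large offset.

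\begin{definition}[Blocks and feasible signs]\label{def:block}
A point $x\in X$ is \emph{high} if $|\phi(x)|>64$, and \emph{low} otherwise. Sort the high points by
$t$ and cut the list at every gap larger than $12$. The parts are the \emph{blocks}. A sign
$s\in\{\pm1\}$ is \emph{feasible} for a block $B$ if some injection $f:B\to Y$ satisfies
\begin{equation}\label{eq:feasible}
|t(f(x))-t(x)|\le3,\qquad|\phi(f(x))-s\,\phi(x)|\le27\qquad\text{for all }x\in B.
\end{equation}
\end{definition}

Feasibility is a bipartite matching problem. Given signs $s=(s_B)$, one for each block, define a map
$F_s$ from $X$ to the plane of $Y$ by
\[
t(F_s(x)):=t(x),\qquad
\phi(F_s(x)):=\begin{cases}s_B\,\phi(x)&\text{if }x\in B,\\0&\text{if $x$ is low.}\end{cases}
\]
Its values need not belong to $Y$. Call $s$ \emph{consistent} if every $s_B$ is feasible and
$\Dist(F_s)\le193$. Each pair of points constrains at most two signs, so finding consistent signs is
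a 2-SAT problem.

\begin{lemma}[True signs]\label{lem:truth}
There are consistent signs $s^*$ such that, on each block $B$, the map $\sigma$ satisfies
\eqref{eq:feasible} with the sign $s^*_B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:offset}, each high point $x$ has a sign $s^*(x)$ with
$|\phi(x')-s^*(x)\phi(x)|\le27$. Let $x,z$ be high with $|t(x)-t(z)|\le12$, so that
$|t(x')-t(z')|\le18$. Applying \eqref{eq:straight} in both planes gives
\[
\bigl|\,|\phi(x')-\phi(z')|-|\phi(x)-\phi(z)|\,\bigr|\le1+30\sqrt2<44.
\]
If the two signs differed, $|\phi(x')-\phi(z')|$ would be within $54$ of $|\phi(x)+\phi(z)|$. The
latter differs from $|\phi(x)-\phi(z)|$ by $2\min(|\phi(x)|,|\phi(z)|)>128$, a contradiction. So $s^*$
is constant on blocks, and $\sigma$ witnesses its feasibility.

The offsets of $F_{s^*}(x)$ and $x'$ differ by at most $27$ if $x$ is high, and by at most $64+27$ if
$x$ is low. By \eqref{eq:straight}, these two points are within $91+3\sqrt2<96$ of each other. Now
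\eqref{eq:perturb} gives $\Dist(F_{s^*})\le193$.
\end{proof}

Feasibility is tested on each block separately, and it ignores the low points. A witness for a wrong
sign may therefore use up targets that other points need. The next lemma shows that a perfect
matching exists nonetheless. Its pairing argument is that of \citet{MendelsohnDulmage1958}.

\begin{lemma}[Mirror]\label{lem:mirror}
If $s_B$ is feasible for every block $B$, then some bijection $\beta:X\to Y$ satisfies
$|\beta(x)-F_s(x)|\le158$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $V$ be the union of the blocks with $s_B\ne s^*_B$. Combine their witnesses into a map $f:V\to Y$.
It is injective, since distinct blocks are more than $12$ apart in $t$. Put $g:=\sigma^{-1}f:V\to X$.

\emph{Step 1: $g$ is an approximate reflection.} Let $x$ lie in a block $B\subseteq V$ and put
$z:=g(x)$, so that $z'=f(x)$. By \eqref{eq:pin}, \eqref{eq:feasible} and Lemma~\ref{lem:offset},
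\[
|t(z)-t(x)|\le6,\qquad|t(z')-t(x')|\le6,\qquad\bigl||\phi(z)|-|\phi(x)|\bigr|\le54.
\]
The maps $f$ and $\sigma$ have opposite signs on $B$, so $|\phi(z')-\phi(x')|\ge2|\phi(x)|-54>74$.
Using \eqref{eq:straight} in both planes, $|\phi(z)-\phi(x)|>74-1-12\sqrt2>54$. Hence $\phi(z)$ and
$\phi(x)$ have strictly opposite signs, and
\begin{equation}\label{eq:mirror}
|\phi(z)+\phi(x)|\le54.
\end{equation}
Moreover, $z$ is either low or in $B$, because $|t(z)-t(x)|\le6$.

\emph{Step 2: pairing.} Since $g$ is injective, the arcs $x\to g(x)$ form disjoint paths and cycles.
The sign of $\phi$ alternates along them, so every cycle is even. Pair off consecutive vertices on
each cycle, and on each path starting from its first vertex. Only the last vertex of a path can be
left over, and that vertex is not in $V$. We obtain disjoint pairs $\{x,g(x)\}$ that cover $V$. Let
$\iota$ swap each pair and fix all other points. Put $\beta:=\sigma\iota$.

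\emph{Step 3: the error.} The $t$-coordinates of $\beta$ and $F_s$ differ by at most $6+3=9$. We
compare their offsets. An unpaired point is low or lies in a block with $s_B=s_B^*$, so its error is
at most $91$. Consider a pair $\{x,z\}$ with $x\in B$ and $z=g(x)$. Then $\beta(x)=f(x)$ has error at
most $27$, and $\beta(z)=x'$. If $z\in B$, then \eqref{eq:mirror} gives
\[
|\phi(x')-s_B\phi(z)|\le|\phi(x')-s_B^*\phi(x)|+|\phi(x)+\phi(z)|\le81.
\]
If $z$ is low, then $|\phi(x')|\le|\phi(x)|+27\le64+54+27=145$. By \eqref{eq:straight}, all distances
between $\beta$ and $F_s$ are at most $145+9\sqrt2<158$.
\end{proof}

\section{The algorithms and the main theorem}\label{sec:main}

\begin{algorithm}[ht]
\caption{A bijection of near-optimal distortion in the plane}\label{alg:plane}
\begin{algorithmic}[1]
\If{$X$ and $Y$ are congruent} \Return an isometric bijection \EndIf
\State record an arbitrary bijection, and fix a diameter pair $(a,b)$ of $X$
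\For{each guess of $\mu$ and each pair $(a',b')$ of distinct points of $Y$}
  \State scale the guess to $1$; compute frames, offsets and blocks
  \State test both signs of each block for feasibility \Comment{bipartite matching}
  \State find consistent signs $s$, or skip this guess \Comment{2-SAT}
  \State record a bijection within $158$ of $F_s$, if there is one \Comment{bipartite matching}
\EndFor
\State \Return the recorded bijection of least distortion
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Approximation in the plane]\label{thm:alg2}
Algorithm~\ref{alg:plane} runs in polynomial time and returns a bijection of distortion at most
$509\,\mu(X,Y)$.
\end{theorem}

\begin{proof}
There are $O(n^6)$ guesses, and each takes polynomial time. Scale so that $\mu=1$. If $\diam X<7$,
then $\diam Y<8$ and every bijection has distortion less than $8$. Otherwise consider the correct
guess. Lemma~\ref{lem:truth} shows that consistent signs exist. Whichever consistent signs are found,
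Lemma~\ref{lem:mirror} shows that the last matching step succeeds. By \eqref{eq:perturb}, the recorded
bijection has distortion at most $193+2\cdot158=509$.
\end{proof}

\begin{remark}[Weighted points]
The $\infty$-Gromov--Wasserstein distance between two probability measures is half the least
distortion of the support of a coupling \citep{Memoli2011}. For finitely supported measures with
rational masses, clear denominators and treat the masses as multiplicities. Integrality of
transportation polytopes identifies this distance with $\dGHbij$ of the resulting multisets. Copies
of a point have the same offset and block, so both matching steps become maximum flows on the
original points. Theorem~\ref{thm:alg2} thus also approximates this distance in the plane, with
masses written in binary.
\end{remark}

\paragraph{The line.}
Here all but a bounded part of an optimal solution can be described by a single strip.

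\begin{theorem}[Approximation on the line]\label{thm:alg1}
For $X,Y\subset\R$ and $\varepsilon\in(0,1]$, a bijection of distortion at most $(1+\varepsilon)\mu$
can be found in time $2^{O(1/\varepsilon^2)}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
Represent a match $(x,y)$ by the point $(u,v):=(y-x,y+x)$. Two matches have distortion
$\min(|\Delta u|,|\Delta v|)$. Let $Z$ represent an optimal bijection, with $\mu=1$. Reflecting $X$
exchanges $u$ and $v$, and we try both orientations. So assume that the $u$-range $[u_0,u_1]$ of $Z$ is
no longer than its $v$-range.

We claim that $u_1-u_0\le3$. This is clear if the $v$-range has length at most $2$. Otherwise two
points of $Z$ with extreme $v$ are within $1$ of each other in $u$. Every point of $Z$ is more than
$1$ from one of them in $v$, hence within $1$ of it in $u$. The claim follows.

We now find a region $\Gamma\supseteq Z$ in which any two points have distortion at most
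$1+\varepsilon$. If $u_1-u_0\le1$, take the strip $u_0\le u\le u_1$. Otherwise let $z_0,z_1\in Z$
attain $u_0,u_1$. Then $|v(z_0)-v(z_1)|\le1$. So every point of $Z$ outside the box
$[u_0,u_1]\times[v(z_0)-2,v(z_0)+2]$ lies in the possibly empty strip $u_1-1\le u\le u_0+1$. Divide the
box into $O(1/\varepsilon^2)$ cells with sides at most $\varepsilon/2$. Let $\Gamma$ consist of this
strip and the cells that meet $Z$. A point of the strip is within $1$ in $u$ of every point of
$\Gamma$. Two points of the chosen cells have distortion at most $1+\varepsilon$.

The region $\Gamma$ is determined by two matches and a set of cells. Try all choices, and in each look
for a perfect matching whose matches lie in $\Gamma$.
\end{proof}

\paragraph{Higher dimensions.}
Theorem~\ref{thm:hard3} leaves room only for a polynomial factor. We attain one by combining frames
with the coset recursion of \citet{Luks1982}. A \emph{coset} is a set $fH$ of bijections, where $H$ is
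a permutation group on the domain of $f$, given by generators. Orbits, point stabilizers and their
coset representatives can be computed in polynomial time. So can the smallest coset containing a
given list of cosets \citep{FHL1980}.

\begin{lemma}[Nested slabs]\label{lem:slabs}
Let $P_0\supseteq\dots\supseteq P_d$ be finite subsets of $\R^d$. Suppose that each $P_{i+1}$ has
extent at most $w$ in the direction of a diameter pair of $P_i$. Then $\diam P_d\le dw$.
\end{lemma}

\begin{proof}
Suppose not. Let $e_0,\dots,e_{d-1}$ be the unit directions of these pairs, and let $e_d$ be that of a
diameter pair of $P_d$. For $i<j$ we have $|\langle e_i,e_j\rangle|\le w/\diam P_j<1/d$. The Gram matrix
of these $d+1$ vectors is strictly diagonally dominant, hence nonsingular. This is impossible in
$\R^d$.
\end{proof}

\begin{theorem}[Approximation in fixed dimension]\label{thm:algd}
For each fixed $d$, a bijection of distortion $O_d(n^{2d+1})\,\mu$ can be found in polynomial time.
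\end{theorem}

\begin{proof}
Scale so that $\mu=1$. Put $w_d:=6dn+1$ and $w_k:=30dn^2w_{k+1}$ for $k<d$. We describe a recursive
procedure on subsets $A\subseteq X$ and $A'\subseteq Y$. At depth $k$ it returns a coset, or the empty
set, that contains every bijection $A\to A'$ of distortion at most $1$ and contains only bijections of
distortion at most $w_k$. Any element returned for $(X,Y)$ at depth $0$ proves the theorem.

\emph{Splitting.} If the sizes differ, or the diameters differ by more than $1$, return the empty set.
Otherwise, if $\diam A\le6dn$, return all bijections. In the remaining case, fix a diameter pair
$(a,b)$ of $A$. Sort $A$ by $t_{ab}$ and cut it at gaps larger than $6$. The \emph{pieces} $A_i$ have
extent at most $6n$ in this direction. By Lemma~\ref{lem:slabs}, the recursion stops by depth $d$.

Try each pair $(a',b')$ of distinct points of $A'$. Let $A_i'$ consist of the points of $A'$ whose
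coordinate $t_{a'b'}$ is within $3$ of the coordinate $t_{ab}$ of some point of $A_i$. These sets are
disjoint. By Lemma~\ref{lem:frame}, a bijection of distortion at most $1$ taking $(a,b)$ to $(a',b')$
maps each $A_i$ onto $A_i'$. Recurse on all pairs $(A_i,A_i')$, and discard the guess if any result is
empty. Otherwise let $\mathcal K$ be the product of the results. Its elements have distortion at most
$w:=w_{k+1}$ on each piece.

\emph{Colors.} Sort all distances in $A$ and $A'$ together, including zero, and cut the list at gaps
larger than $30dw$. Color each pair of points by the part that contains its distance. There are at
most $n^2$ distinct distances, so a color-preserving bijection has distortion at most $w_k$. Every
bijection of distortion at most $1$ preserves colors. We compute the color-preserving elements of each
$\mathcal K$, and return the smallest coset containing all of them. The colors do not depend on the
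guess, so all elements of this coset preserve colors too.

\emph{Filtering.} It remains to solve the following task, which we apply successively to all pairs of
pieces. We are given a coset $fH\subseteq\mathcal K$ and $H$-invariant sets $P,Q$, each contained in a
piece. We must find the elements of $fH$ that preserve the colors on $P\times Q$. They form a coset or
the empty set.

Suppose first that $P$ and $Q$ have diameter at most $14dw$. The distances on $P\times Q$ then differ
from one another by at most $30dw$, and so do those on $f(P)\times f(Q)$. Each of these two sets of
pairs has a single color. The answer is $fH$ if the two colors agree, and empty otherwise.

Otherwise, say $\diam P>14dw$. Let $H'\le H$ be the subgroup fixing both points of a diameter pair of
$P$. Its elements have distortion at most $2w$ on $P$. By Lemma~\ref{lem:frame}, each $H'$-orbit in $P$
has extent at most $6w$ in the direction of that pair. Split $fH$ into at most $n^2$ cosets of $H'$.
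Filter each of them successively on $P'\times Q$, for all $H'$-orbits $P'\subseteq P$, and take the
union of the results. By Lemma~\ref{lem:slabs}, each of $P$ and $Q$ is split at most $d$ times along a
branch.

Both recursions have depth $O(d)$ and branching at most $n^3$, so the running time is polynomial for
fixed $d$.
\end{proof}

\begin{theorem}[The bijective Gromov--Hausdorff distance in fixed dimension]\label{thm:main}
The following hold for $\dGHbij$ on pairs of $n$-point subsets of $\R^d$.
\begin{enumerate}
\item[(i)] For $d=1$, it has a polynomial-time approximation scheme, and exact computation is strongly
NP-hard.
\item[(ii)] For $d=2$, it has a polynomial-time $509$-approximation, and approximation within any
constant below $2$ is NP-hard.
\item[(iii)] For each fixed $d\ge3$, it has a polynomial-time $O_d(n^{2d+1})$-approximation, and
approximation within $n^c$ is NP-hard for an absolute $c>0$.
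\end{enumerate}
\end{theorem}

\begin{proof}
Since $\dGHbij=\mu/2$, part (i) follows from Theorems~\ref{thm:alg1} and~\ref{thm:hard1}, part (ii)
from Theorems~\ref{thm:alg2} and~\ref{thm:hard2}, and part (iii) from Theorems~\ref{thm:algd}
and~\ref{thm:hard3}.
\end{proof}

\section{Open questions}\label{sec:open}

\paragraph{The planar constant.}
Unless $\mathrm P=\mathrm{NP}$, the best ratio in the plane lies between $2$ and $509$. We have not
optimized the upper bound, and we do not know whether $2$ can be approached.

\paragraph{The exponent in space.}
For $d\ge3$ the best ratio is polynomial in $n$, but our two exponents are far apart. It is open
whether the exponent must grow with $d$. All three reductions rely on counting points, so they give no
lower bound for the many-to-many distance $\dGH$.

\end{document}
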